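# The three-pomeron vertex at next-to-leading order in the high colour limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal coupling of three BFKL pomerons at $N\to\infty$ is calculated at next-to-leading order in $\alpha_s$ for all weights of the principal series. The correction is shown to be the leading-order Mellin–Barnes integral with two explicit functions inserted. The same functions give the forward vertex. The result is complete for $\mathcal N=4$ super Yang–Mills theory. For QCD it gives the whole forward vertex and the conformally invariant part of the non-forward one. It is checked against the known next-to-leading BFKL eigenvalue.

## 1. Introduction

The vertex which couples one BFKL pomeron to two was extracted from the four-gluon equations by J. Bartels and M. Wuesthoff [1]. M. Braun [2] solved these equations at $N\to\infty$ and found a double pomeron exchange together with a three-pomeron vertex of a different form. M. Braun and G.P. Vacca [3] showed that the double exchange can be absorbed into the vertex. Between pomeron states both forms then reduce to the splitting kernel of the dipole model. The same vertex follows from the evolution of Wilson lines [4].

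Conformal invariance reduces the vertex to one function of three weights. R. Peschanski wrote this coupling as a string integral [5], and G.P. Korchemsky evaluated it for all weights [6]. At the leading weights it equals $7766.679$ [6,7]. All these results belong to the leading logarithmic approximation, and so do their applications to pomeron loops [8,9] and to structure constants [10].

The dipole equation itself is known at the next order [11], and its linear term reproduces the corrected BFKL eigenvalue [13]. To our knowledge its quadratic term has not been projected onto conformal states. The projection is an integral over four points of the plane, with a kernel that does not factorize holomorphically.

In this note we carry it out, taking the equation of [11] as input. In every term of the correction the three pomerons occupy consecutive sides of a quadrangle, so that they enter through a function of one cross ratio. In Sec. 2 we prove that this function is a superposition of its forward analogues, and that the weight is exactly the integrand of the leading-order coupling. In Sec. 3 we integrate it with the kernel. The main results are Eq. (28) for the conformal coupling and Eq. (31) for the forward vertex.

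## 2. The three-pomeron coupling at $N\to\infty$

### 2.1 The dipole equation

Transverse points are complex numbers, $x_{ij}=x_i-x_j$, and $a=\alpha_sN/4\pi$. We put $\xi=0$ for $\mathcal N=4$ theory and $\xi=1$ for QCD, where quark loops drop out at $N\to\infty$. The composite conformal dipole $S_{12}$ of Balitsky and Chirilli satisfies [11,12]

$$
\begin{aligned}
\partial_YS_{12}={}&\frac{2a}{\pi}\int\frac{d^2x_3\,|x_{12}|^2}{|x_{13}x_{32}|^2}\,(1+ac_0+a\xi b)\,(S_{13}S_{32}-S_{12})\\
&+\frac{2a^2}{\pi^2}\int\frac{d^2x_3d^2x_4\,|x_{12}|^2}{|x_{13}x_{34}x_{42}|^2}\,k(u,v)\,(S_{13}S_{34}S_{42}-S_{13}S_{32}).
\end{aligned}\tag{1}
$$

Here $c_0=67\xi/9-\pi^2/3$, $u=|x_{12}x_{34}/x_{14}x_{23}|^2$ and $v=|x_{13}x_{24}/x_{14}x_{23}|^2$. With $\ell(v)=\ln v/(v-1)$ and $\ell_1(v)=(1+v)\ell(v)-2$,

$$
k(u,v)=2\ln u+\ln v+u\,\ell(v)+\xi\Big(\frac vu\,\ell_1(v)-4v\,\ell(v)\Big),\tag{2}
$$

$$
b=\frac{11}{3}\Big(\ln(\mu^2|x_{12}|^2)-\frac{|x_{13}|^2-|x_{32}|^2}{|x_{12}|^2}\ln\frac{|x_{13}|^2}{|x_{32}|^2}\Big).\tag{3}
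$$

Only the running-coupling term $b$ breaks conformal invariance. We omit it until Sec. 3.3.

For $T=1-S$ the equation reads $\partial_YT=HT-V(T,T)+O(T^3)$. The operator $H$ is the BFKL kernel. The symmetric bilinear form $V$ is the three-pomeron vertex.

A weight is a pair $(s,\bar s)=(\sigma+n/2,\,\sigma-n/2)$ with integer spin $n=n_s$, and we denote it by $s$. We write $[z]^s=z^s\bar z^{\bar s}$ and ${\rm Re}\,s={\rm Re}\,\sigma$. A number added to a weight is added to both components. Derivatives are taken in $\sigma$ at fixed $n$. The pomeron wave functions are

$$
E_h(x_1,x_2;y)=\Big[\frac{x_{12}}{(x_1-y)(x_2-y)}\Big]^h .
$$

The coupling $\Omega=\Omega_0+a\Omega_1+\dots$ is defined by

$$
\int\frac{d^2x_1d^2x_2}{|x_{12}|^4}\,E_{h_1}(x_2,x_1;y_1)\,V\big(E_{h_2}(\cdot\,;y_2),E_{h_3}(\cdot\,;y_3)\big)(x_1,x_2)
=\frac{2a}{\pi}\,\Omega\prod_{i<j}[y_{ij}]^{h_k-h_i-h_j},\tag{4}
$$

where $k$ is the third index. We take $n_1+n_2+n_3$ even, as charge conjugation requires. For even spins $\Omega_0$ is the function of [6]. Two odd spins describe the coupling of a pomeron to two odderons.

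With $\eta_i={\rm Re}\,h_i$, we work in the domain

$$
\sum_i|\eta_i-\tfrac12|<\tfrac12,\qquad \eta_i<\tfrac34 .\tag{5}
$$

It contains the whole principal series $\eta_i=1/2$.

### 2.2 Mellin transforms

We use the standard calculus of the gamma function of the complex field (see [14,15]). Put

$$
\gamma(s)=\frac{\Gamma(s)}{\Gamma(1-\bar s)},\qquad \chi(s)=2\psi(1)-\psi(s)-\psi(1-\bar s).
$$

Then $\gamma(s)\gamma(1-s)=(-1)^n$, $\gamma'/\gamma=2\psi(1)-\chi$ and $\chi(1-s)=\chi(s)$. On a line ${\rm Re}\,s=c>0$, Stirling's formula gives $|\gamma(s)|\le C\|s\|^{2c-1}$ with $\|s\|=1+|\sigma|+|n|$. The beta integral is

$$
\frac1\pi\int d^2z\,[z]^{p-1}[1-z]^{q-1}=\frac{\gamma(p)\gamma(q)}{\gamma(p+q)}\equiv\mathcal B(p,q).\tag{6}
$$

The Mellin transform and its inverse are

$$
\hat g(s)=\int\frac{d^2z}{\pi|z|^2}[z]^{-s}g(z),\qquad g(z)=\int Ds\,\hat g(s)[z]^s,\qquad \int Ds=\sum_n\int_{c-i\infty}^{c+i\infty}\frac{d\sigma}{2\pi i}.
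$$

The convolution $(g_1*g_2)(z)=\int d^2y\,|y|^{-2}g_1(z/y)g_2(y)$ has the transform $\pi\hat g_1\hat g_2$.

For $g_j=[z]^{p_j}[1-z]^{-q_j}$ with $0<{\rm Re}\,q_j<1$, Eq. (6) gives

$$
\hat g_j(s)=\mathcal B(p_j-s,\,1-q_j),\qquad {\rm Re}(p_j-q_j)<c<{\rm Re}\,p_j .\tag{7}
$$

In this strip $|z|^{-2c}g_j$ belongs to $L^r(d^2z/|z|^2)$ for ${\rm Re}\,q_j<1/r\le1$. Suppose that $m$ such functions have a common strip and that $\sum{\rm Re}\,q_j<m-1$. By Young's inequality their convolution converges absolutely and is continuous. Since $\hat g_j=O(\|s\|^{2{\rm Re}\,q_j-2})$, the product of the transforms is integrable. Hence at every $z\neq0$

$$
(g_1*\dots*g_m)(z)=\pi^{m-1}\int Ds\,[z]^s\prod_j\hat g_j(s).\tag{8}
$$

Take $g_1=[z]^A[1-z]^{-A-e_1}$ and $g_2=[z]^B[1-z]^{-B-e_2}$, where ${\rm Re}\,A>0$, ${\rm Re}\,B>0$, ${\rm Re}(A+B)<1$ and the $e_i$ are small numbers. At $z=1$ their convolution is again a beta integral, and (8) becomes the complex Barnes lemma

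$$
\int Ds\,\gamma(s+e_1)\gamma(s+e_2)\gamma(A-s)\gamma(B-s)=\frac{\prod_{i=1,2}\gamma(A+e_i)\gamma(B+e_i)}{\gamma(A+B+e_1+e_2)}.\tag{9}
$$

We may therefore define a normalized average

$$
\langle g\rangle_{A,B}=\frac{\gamma(A+B)}{\gamma(A)^2\gamma(B)^2}\int Ds\,\gamma(s)^2\gamma(A-s)\gamma(B-s)\,g(s),\tag{10}
$$

with $0<c<\min({\rm Re}\,A,{\rm Re}\,B)$.

Multiply (9) by $e^{-2\psi(1)(e_1+e_2)}$. At $e_i=0$ the derivative $\partial_{e_1}\partial_{e_2}$ inserts $\chi^2$ on the left, and $\partial_{e_1}^2$ inserts $\chi^2-\chi'$. Writing $\chi_A=\chi(A)$, we get

$$
\langle\chi^2\rangle_{A,B}=(\chi_A+\chi_B-\chi_{A+B})^2+\chi'_{A+B},\qquad \langle\chi'\rangle_{A,B}=\chi'_A+\chi'_B .\tag{11}
$$

Finally, for $f_h(z)=[z]^h[1-z]^{-h}$, Eqs. (7)–(9) give

$$
\hat f_h(s)=(-1)^{n_s+n_h}\frac{\gamma(s)\gamma(h-s)}{\gamma(h)},\qquad
(f_A*f_B)(z)=\pi\gamma(A)\gamma(B)\gamma(1-A-B)\,\langle[z]^s\rangle_{A,B}.\tag{12}
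$$

### 2.3 Reduction to one cross ratio

Multiply the integrand of (4) by $\prod d^2y_i\prod_{i<j}[y_{ij}]^{h_i+h_j-h_k-1}$. This produces a Möbius invariant measure on the $x$'s and $y$'s. Up to the factor $2a/\pi$, its integral with the three $y$'s fixed is $\Omega$.

The Möbius group is unimodular and acts simply transitively on triples of distinct points, with Haar measure $\prod d^2p_i/|p_{12}p_{23}p_{31}|^2$. We may therefore fix three of the $x$'s instead. The absolute convergence needed for this step, and for the changes of order below, is proved in Sec. 5.1.

The quadratic part of the last bracket in (1) is

$$
(T_{13}T_{42}-T_{13}T_{32})+T_{13}T_{34}+T_{34}T_{42}.
$$

Consider the oriented quadrangle $1\to3\to4\to2\to1$, with the first pomeron on the side $21$. In each of the three positive terms the pomerons occupy three consecutive sides. We map the four points of this chain to $z,0,\infty,1$. The remaining measure, with a factor $1/\pi$ from (1), is

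$$
d\mu(z)=\frac{d^2z}{\pi|z|^2|1-z|^2}.
$$

If the first pomeron is on the middle side, the integral over the $y$'s is

$$
F_1(z)=\int\prod_id^2y_i\prod_{i<j}[y_{ij}]^{h_i+h_j-h_k-1}\,E_{h_2}(z,0;y_2)\,E_{h_1}(0,\infty;y_1)\,E_{h_3}(\infty,1;y_3).\tag{13}
$$

We define $F_2$ and $F_3$ by permutation. It is shown below that $F_i$ does not depend on the order of the two outer pomerons.

At $z=1$ the chain closes into the leading-order triangle, so $F_i(1)=\Omega_0$. For $T_{13}T_{42}$ the chain is $x_4,x_2,x_1,x_3$, which gives $u=|1-z|^2$ and $v=|z|^2$. The subtracted term is obtained by putting $z=1$ in $F_1$. In the last two terms the middle side carries the second or the third pomeron, and $u=|z|^2$, $v=|1-z|^2$. Thus

$$
\Omega_1=c_0\Omega_0+\int d\mu(z)\Big\{k(|1-z|^2,|z|^2)\big(F_1(z)-F_1(1)\big)+k(|z|^2,|1-z|^2)\big(F_2(z)+F_3(z)\big)\Big\}.\tag{14}
$$

### 2.4 The chain function

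By homogeneity, integration of the factors $[y_1]^{-h_1}\prod[y_{ij}]^{h_i+h_j-h_k-1}$ over $y_1$ gives $[y_2]^{h_2-1}[y_3]^{h_3-1}W(y_2/y_3)$, where

$$
W(w)=[w]^{1-h_2}[1-w]^{h_2+h_3-h_1-1}\int d^2y\,[y]^{-h_1}[y-w]^{h_1+h_2-h_3-1}[y-1]^{h_1+h_3-h_2-1}.\tag{15}
$$

Equation (13) then takes the form

$$
F_1=f_{h_2}*W*f_{h_3}.\tag{16}
$$

The substitution $y\to1/y$ gives $W(1/w)=W(w)$. This proves the symmetry in the outer pomerons.

In the integral for $\hat W(s)$ put $w=X/(X-1)$ and $y=X'/(X'-1)$. The result is

$$
\hat W(s)=\frac{(-1)^{n_s+n_1+n_2}}{\pi}\int d^2X\,d^2X'\,[X]^{-s-h_2}[1-X]^{s-h_2}[X-X']^{h_1+h_2-h_3-1}[X'(1-X')]^{-h_1}.
$$

This equals $(-1)^{n_1}\pi^{-1}(g_1*g_2*g_3)(1)$, where

$$
g_1=[z]^{h_2}[1-z]^{s-h_2},\qquad g_2=[z]^{1-h_2}[1-z]^{h_1+h_2-h_3-1},\qquad g_3=[z]^{1-h_3}[1-z]^{-h_1}
$$

are taken at $1/X$, $X/X'$ and $X'$, respectively. For small ${\rm Re}\,s=c>0$ we have $\sum{\rm Re}\,q_j=1+\eta_3-c<2$, so (8) applies. With the reflection formula it gives

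$$
\hat W(s)=\frac{\pi\gamma(h_1+h_2-h_3)}{\gamma(h_1)\gamma(h_2-s)}\int D\tau\,(-1)^{n_\tau+n_2}\,\gamma(\tau-s)\,w(\tau),\tag{17}
$$

$$
w(\tau)=\gamma(h_2-\tau)\gamma(1-h_2-\tau)\gamma(1-h_3-\tau)\gamma(\tau+h_3-h_1)\gamma(\tau+h_3+h_1-1).
$$

The contour ${\rm Re}\,\tau=d>c$ lies in the strip

$$
\max(0,\ \eta_1-\eta_3,\ 1-\eta_1-\eta_3)<d<\min(\eta_2,\ 1-\eta_2,\ 1-\eta_3),\tag{18}
$$

which is not empty by (5).

Now form $\hat F_1=\pi^2\hat f_{h_2}\hat W\hat f_{h_3}$. The factor $\gamma(h_2-s)$ of $\hat f_{h_2}$ cancels the denominator of (17). What remains depends on $s$ only through $\gamma(s)^2\gamma(h_3-s)\gamma(\tau-s)$, which is the density of the average (10). The sign $(-1)^{n_\tau+n_3}$ turns $1/\gamma(\tau+h_3)$ into $\gamma(1-h_3-\tau)$. We have obtained

$$
F_1(z)=\int D\tau\,\rho_{123}(\tau)\,\langle[z]^s\rangle_{h_3,\tau},\qquad \Omega_0=\int D\tau\,\rho_{123}(\tau),\tag{19}
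$$

where

$$
\begin{aligned}
\rho_{123}(\tau)={}&\pi^3\,\frac{\gamma(h_1+h_2-h_3)\gamma(h_3)}{\gamma(h_1)\gamma(h_2)}\;\gamma(\tau)^2\,\gamma(1-h_3-\tau)^2\\
&\times\gamma(h_2-\tau)\,\gamma(1-h_2-\tau)\,\gamma(\tau+h_3-h_1)\,\gamma(\tau+h_3+h_1-1).
\end{aligned}\tag{20}
$$

The second formula in (19) is another form of the known leading-order coupling. Integrals of this type also represent the $6j$ symbols of $SL(2,\mathbb C)$ [16]. It is the first formula that gives the next order.

## 3. Next-to-leading order in $\alpha_s$

### 3.1 The two kernels

According to (14) and (19), we need

$$
\kappa_1(s)=\int d\mu\,k(|1-z|^2,|z|^2)\,([z]^s-1),\qquad \kappa_2(s)=\int d\mu\,k(|z|^2,|1-z|^2)\,[z]^s .\tag{21}
$$

We first take $\xi=0$. The logarithms are generated by derivatives of

$$
\mathcal B(s,\epsilon)=\frac1\epsilon+\chi(s)+\frac\epsilon2\big(\chi^2+\chi'\big)(s)+O(\epsilon^2).
$$

In $\kappa_1$ we have $u=|1-z|^2$, $v=|z|^2$ and

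$$
\frac{k}{uv}=\frac{2\ln u+\ln v}{uv}+\frac{\ell(v)}{v}.
$$

Regularize the first term by $u^\epsilon$. Integrated with $[z]^s$, it gives

$$
(2\partial_\epsilon+\partial_s)\mathcal B(s,\epsilon)=-2/\epsilon^2+\chi^2+2\chi'+O(\epsilon).
$$

The second term is rotation invariant and gives $\delta_{n0}\,\pi^2/\sin^2\pi\sigma$.

The leading singularities of the two terms at $z=0$ cancel, so their sum can be continued to $s=0$. Since $\chi=1/\sigma+O(\sigma^2)$ at $n=0$, its value there is $-2/\epsilon^2+\pi^2/3+O(\epsilon)$. Subtracting this value, we find

$$
\kappa_1(s)=\chi^2+2\chi'+\delta_{n0}\frac{\pi^2}{\sin^2\pi\sigma}-\frac{\pi^2}{3}+\xi\Delta_1(s).\tag{22}
$$

The QCD addition $\Delta_1$ is given below.

In $\kappa_2$ we have $u=|z|^2$, $v=|1-z|^2$, and we write

$$
\frac{k}{uv}=\frac{2\ln u+\ln v}{uv}-\frac{\ln v}{v}+\ell(v).
$$

We regularize by $v^\epsilon$. A term which diverges at infinity by itself is defined by meromorphic continuation in $\sigma$ of its part with $|z|>2$. This prescription is linear and does not change the convergent sum. The last term leads to

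$$
J(s)=\frac1\pi\int d^2z\,[z]^{s-1}\ell(|1-z|^2),\qquad 0<{\rm Re}\,s<1 .
$$

In Sec. 5.2 we show that

$$
J(s)=\frac{\pi^2\,\Gamma(2\sigma-1)}{\sin^2(\pi s)\,\Gamma(s)\Gamma(\bar s)}-\frac{1}{s\bar s}\,{}_3F_2(1,1,1;\,1+s,1+\bar s;\,1)\tag{23}
$$

for ${\rm Re}\,\sigma>1/2$. It is continued to other $\sigma$ by the recurrence

$$
s\bar s\,J(s+1)=2\sigma(2\sigma-1)J(s)+\frac{4\sigma^2}{s\bar s}-1 .\tag{24}
$$

The three terms sum to the limit of $(2\partial_s+\partial_\epsilon)\mathcal B(s,\epsilon)-\partial_\epsilon\mathcal B(s+1,\epsilon)+J(s+1)$. The poles in $\epsilon$ cancel. Using $\chi(s+1)=\chi(s)-1/s-1/\bar s$, we find the limit to be

$$
2\chi'+\frac{2\sigma}{s\bar s}\,\chi-\frac{4\sigma^2-s\bar s}{(s\bar s)^2}+J(s+1).
$$

The recurrence (24) removes the rational term, and

$$
\kappa_2(s)=2\chi'+r(s)+\xi\Delta_2(s),\qquad r(s)=\frac{2\sigma}{s\bar s}\big(\chi(s)+(2\sigma-1)J(s)\big).\tag{25}
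$$

The QCD additions are derived in Sec. 5.3. With $m=|n|$ they are

$$
\begin{aligned}
\Delta_1(s)&=G(m/2+\sigma)+G(m/2-\sigma),\\
G(x)&=\tfrac{11}{3}\big(\psi(1+x)-\psi(1)\big)+\big(\tfrac{11}{3}x+mx^2-\tfrac23x^3\big)\psi'(1+x)+m\big(\tfrac12-x\big)+\tfrac13(2x^2-x),\\
\Delta_2(s)&=2J(s-1)-4J(s)+\frac{1}{(s-1)(\bar s-1)} .
\end{aligned}\tag{26}
$$

### 3.2 The three-pomeron vertex

Define $K_1(A,B)=c_0+\langle\kappa_1\rangle_{A,B}$ and $K_2(A,B)=\langle\kappa_2\rangle_{A,B}$. The averages of $\chi^2$ and $\chi'$ are given by (11), so

$$
\begin{aligned}
K_1(A,B)={}&(\chi_A+\chi_B-\chi_{A+B})^2+\chi'_{A+B}+2\chi'_A+2\chi'_B-\tfrac{2\pi^2}{3}+P(A,B)\\
&+\xi\big(\tfrac{67}{9}+\langle\Delta_1\rangle_{A,B}\big),\\
K_2(A,B)={}&2\chi'_A+2\chi'_B+\langle r+\xi\Delta_2\rangle_{A,B}.
\end{aligned}\tag{27}
$$

The term with $\delta_{n0}$ has produced an ordinary Barnes integral, which is a Meijer function:

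$$
P(A,B)=\frac{\gamma(A+B)}{\gamma(A)^2\gamma(B)^2}\int_{c-i\infty}^{c+i\infty}\frac{dt}{2\pi i}\,\frac{\Gamma(t)^4\,\Gamma(A-t)\Gamma(B-t)}{\Gamma(1-\bar A+t)\Gamma(1-\bar B+t)} .
$$

Now insert (19) and its permutations into (14). We have proven that throughout the domain (5)

$$
\boxed{\;\begin{aligned}
\Omega={}&\int D\tau\,\rho_{123}(\tau)\,\big(1+aK_1(h_3,\tau)\big)\\
&+a\int D\tau\,\rho_{231}(\tau)\,K_2(h_1,\tau)+a\int D\tau\,\rho_{321}(\tau)\,K_2(h_1,\tau)+O(a^2).
\end{aligned}\;}\tag{28}
$$

Here $\rho_{ijk}$ and its contour follow from (20) and (18) by the substitution $(h_1,h_2,h_3)\to(h_i,h_j,h_k)$. All sums and integrals over $\tau$ and $s$ converge absolutely.

For three leading pomerons, $h_i=1/2$, the densities coincide and equal $\rho=\pi^3\gamma(\tau)^4\gamma(\tfrac12-\tau)^4$. On the line ${\rm Re}\,\tau=1/4$ this is the positive function $\pi^3|\gamma(\tau)|^8$. By (8), $\Omega_0$ is then the fourfold convolution of $f_{1/2}$ at $z=1$. This is exactly the integral evaluated in [7].

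The correction also simplifies at this point. Put $\chi_-=\chi(\tau)-\chi(\tfrac12-\tau)$, so that $\rho'=-4\chi_-\rho$. Integration by parts and the symmetry $\tau\to\frac12-\tau$ give

$$
\int\rho\,\chi_-=0,\qquad \int\rho\,\chi_-^2=\tfrac12\int\rho\,\chi'(\tau),\qquad \int\rho\,\chi'(\tfrac12+\tau)=-\int\rho\,\chi'(\tau).
$$

Since $\chi(1/2)=4\ln2$ and $\chi'(1/2)=0$, we find for $\mathcal N=4$ theory

$$
\Omega_1=\Big(16\ln^22-\frac{2\pi^2}{3}\Big)\Omega_0+\pi^3\!\!\int_{{\rm Re}\,\tau=1/4}\!\!D\tau\,|\gamma(\tau)|^8\Big(\frac{11}{2}\chi'(\tau)+P(\tfrac12,\tau)+2\langle r\rangle_{1/2,\tau}\Big).\tag{29}
$$

### 3.3 The forward vertex

For pomerons with zero momentum transfer the wave functions are the powers $[x_{12}]^h$. We define

$$
V\big([x]^{h_2},[x]^{h_3}\big)=2a\,C(h_2,h_3)\,[x_{12}]^{h_2+h_3},\qquad h_1=1-h_2-h_3,\tag{30}
$$

for arbitrary spins and all $\eta_i>0$.

These powers are the functions $E_h$ with a common centre $y=\infty$. Since $\sum h_i=1$, the measure $d^2y\,E_{h_1}E_{h_2}E_{h_3}$ is Möbius invariant. In (30) the fixed triple is $x_1,x_2,y$, and we exchange it for three points of the chain as in Sec. 2.3.

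For a chain with outer weights $A$ and $B$, the integral over $y$ is $(f_A*f_B)(z)$. By (12) this is $\langle[z]^s\rangle_{A,B}$ times the factor $\pi\prod\gamma(h_i)$, which is the same for all three chains. Therefore

$$
\boxed{\;C=\mathcal B(h_2,h_3)\Big(1+a\big(K_1(h_2,h_3)+K_2(h_1,h_2)+K_2(h_1,h_3)\big)\Big)+a\xi\,C_b+O(a^2).\;}\tag{31}
$$

We have restored the running-coupling term. Its contribution follows directly from (3) and (6):

$$
C_b=\frac{11}{3}\Big\{\mathcal B(h_2,h_3)\ln(\mu^2|x_{12}|^2)+(\partial_{h_2}-\partial_{h_3})\big(\mathcal B(h_2,h_3+1)-\mathcal B(h_2+1,h_3)\big)\Big\}.\tag{32}
$$

Thus (31) is the complete next-to-leading forward vertex of Eq. (1) in both theories.

Two leading forward pomerons correspond to $h_1\to0$, where $C$ is singular. Take $\xi=0$, $n_1=0$ and $h_2$ fixed. The prefactor of $P$ makes it $O(h_1)$, and $\chi'_{h_2}+\chi'_{h_3}=O(h_1)$ as well.

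In $\langle r\rangle_{h_1,B}$ move the contour past the pole $s=h_1$. The remaining integral is $O(h_1^2)$. The pole contributes $r(0)+O(h_1)$, and $r(0)=\pi^2/3$ by (23)–(25). The terms with $\pi^2$ then cancel, and

$$
\frac{C}{\mathcal B(h_2,h_3)}=1-a\Big(\frac{2}{h_1^2}+\frac{2(\chi_{h_2}+\chi_{h_3})}{h_1}-(\chi_{h_2}+\chi_{h_3})^2+O(h_1)\Big)+O(a^2).\tag{33}
$$

### 3.4 Comparison with the BFKL eigenvalue

Take $\xi=0$. Equation (1) is covariant under $S_{12}\to e^{\lambda x_{12}}S_{12}$, a case of the symmetry of the planar equation used in [17]. Let $\omega(h)$ be the eigenvalue of $H$ on $[x]^h$. The terms of order $\lambda T$ give

$$
4a\,C\big(h,(1,0)\big)=\omega(h)-\omega\big(h+(1,0)\big).
$$

The known eigenvalue [11,13] is $\omega=4a(\chi+a\delta)$, with

$$
\delta=6\zeta(3)-\frac{\pi^2}{3}\chi-\chi''-2\Phi(n,\sigma)-2\Phi(n,1-\sigma),
$$

where $\Phi$ is the function of Kotikov and Lipatov. Let $h\to(1,0)$, where $\omega$ vanishes. At the weight $(2,0)$ one has $\chi=-1$, $\chi''=4\zeta(3)-2$ and $\Phi(2,0)+\Phi(2,1)=\pi^2/6$. So the symmetry requires

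$$
C\big((1,0),(1,0)\big)=1-a\big(2+2\zeta(3)\big).\tag{34}
$$

We now evaluate (31) at the same point, where $\mathcal B=1$. For $A=B=(1,0)$,

$$
P=\int\frac{dt}{2\pi i}\,\frac{\pi^2}{t^2\sin^2\pi t}=2\zeta(3),\qquad K_1=2-4\zeta(2)+2\zeta(3).
$$

For $K_2$ the arguments are $(-1,1)$ and $(1,0)$. The density in (10) becomes $-1/\big(s(s+1)\bar s\big)$. Summing the residues gives $\langle[z]^s\rangle=1+(1/z-1)\ln v$, where $v=|1-z|^2$.

To get $\langle r\rangle$ we integrate this function with the part $(\ln v/v)\big(|z|^{-2}+(v-1)^{-1}\big)$ of the kernel. Angular integration around $z=1$ leaves

$$
\langle r\rangle=\int_0^1\frac{\ln^2v\,dv}{(1-v)^2}+\int_1^\infty dv\Big(\frac{2\ln v-\ln^2v}{v(v-1)}-\frac{\ln^2v}{(v-1)^2}\Big)=2\zeta(2)-2\zeta(3).
$$

Hence $K_2=-2+2\zeta(2)-2\zeta(3)$, and $K_1+2K_2=-2-2\zeta(3)$ in agreement with (34).

## 4. Discussion

Equation (28) brings the planar three-pomeron coupling to the same order in $\alpha_s$ as the next-to-leading BFKL eigenvalue. Apart from the running-coupling term, the non-forward coupling requires no function beyond the two which appear in the forward vertex. They are averaged with the leading-order density $\rho$.

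As at leading order, the vertex depends on the definition of the pomeron field, and our formulas refer to the composite dipole of [11]. A conformally invariant quadratic redefinition of $T$ shifts $\Omega$ by a multiple of $\omega(h_1)-\omega(h_2)-\omega(h_3)$. This is the same kind of freedom that relates the vertices of [1] and [2]. A linear redefinition multiplies $\Omega$ by one factor for each leg.

Up to these leg factors, the coupling on the surface $\omega(h_1)=\omega(h_2)+\omega(h_3)$ is therefore unchanged. The domain (5) contains the point of this surface with $h_2=h_3=1/2$ and $0<h_1<1/2$.

Our treatment has three limits:

- In QCD at nonzero momentum transfer the term (3) must be added to (28). It does not have the three-point form (4), and we have not calculated it.
- The averages left in (27) are convergent Mellin–Barnes integrals. We have not reduced them further for general weights, nor evaluated (29) numerically.
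- Corrections of order $a/N^2$ are not included.

## 5. Appendix

### 5.1 Convergence

Replace every factor in (15) by its modulus. Power counting gives $|W|\le C|w|^{2c'}$ near $w=0$ for any $c'<\min(1-\eta_2,1-\eta_3)$, and the reflected bound near $w=\infty$. Near $w=1$ it gives $|W|\le C|1-w|^{-2\theta}$ for any

$$
\theta>1-\eta_2-\eta_3+\max(\eta_1,1-\eta_1).
$$

By (5) we can choose $0<\theta<1$ with $\theta+\eta_2+\eta_3<2$. Young's inequality then applies to (16) as in Sec. 2.2. So (13) converges absolutely, is continuous, and is $O(|z|^{2c})$ for small $c>0$.

An $L^r$-integrable power singularity is Hölder continuous in $L^r$ under translations. The same inequality therefore bounds the integral of the modulus of the subtracted integrand, which gives $F_1(z)-F_1(1)$, by $C|1-z|^\varepsilon$ near $z=1$, for some $\varepsilon>0$.

Up to logarithms, the two densities $k\,d\mu$ in (14) obey the following bounds.

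| | $z\to0$ | $z\to1$ | $z\to\infty$ |
|---|---|---|---|
| first term | $\lvert z\rvert^{-1}$ | $\lvert 1-z\rvert^{-2}$ | $\lvert z\rvert^{-4}$ |
| second term | $\lvert z\rvert^{-2}$ | $\lvert 1-z\rvert^{-1}$ | $\lvert z\rvert^{-4}$ |

Hence the whole integral (14), including the integrals over the $y$'s, converges absolutely. The same argument with two factors in the convolution covers Sec. 3.3.

The integrand of the double integral (19) is bounded by

$$
C\,\|s\|^{2(c+\eta_3)-3}\,\|\tau-s\|^{2(d-c)-1}\,\|\tau\|^{2(\eta_3-d)-3}.
$$

Each of $Ds$ and $D\tau$ counts as two dimensions. Since $c<d<1-\eta_3$, the sum of any two exponents is below $-2$. The sum of all three is $4\eta_3-7$, which is below $-4$ by (5). So the integral converges absolutely, even with an extra factor $\|s\|^\varepsilon$ for small $\varepsilon$.

Near $z=1$ we have $|[z]^s-1|\le C\|s\|^\varepsilon|1-z|^\varepsilon$. Fubini's theorem therefore permits the insertion of (19) into (14).

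### 5.2 The function $J$

The substitution $z\to\bar z$ interchanges $s$ and $\bar s$, so we may take $n\ge0$. Insert $\ell(v)=\int\frac{dt}{2\pi i}\,(\pi/\sin\pi t)^2v^{t-1}$ with $0<{\rm Re}\,t<1-{\rm Re}\,\sigma$, and use (6):

$$
J(s)=\gamma(s)\int\frac{dt}{2\pi i}\,\frac{\pi^2\,\Gamma(t)^2}{\sin\pi t\,\sin\pi(\bar s+t)\,\Gamma(s+t)\Gamma(\bar s+t)} .
$$

For ${\rm Re}\,\sigma>1/2$ the contour can be closed to the right. The poles $t=j\ge1$ give $-\sum_jb_j(s)$, where

$$
b_j(s)=\frac{\Gamma(j)^2\,\Gamma(s)\Gamma(\bar s)}{\Gamma(j+s)\Gamma(j+\bar s)}.
$$

This is the second term of (23). The poles $t=j+1-\bar s$ with $j\ge0$ give

$$
\Gamma(s)\Gamma(\bar s)\sum_{j\ge0}\frac{\Gamma(j+1-\bar s)^2}{j!\,(n+j)!},
$$

which is the first term of (23) by Gauss's theorem.

The first term satisfies the homogeneous part of (24). For the series put $e_j=\big(2\sigma j+2\sigma(2\sigma-1)-s\bar s\big)\,b_j(s)$. Direct substitution gives

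$$
s\bar s\,b_j(s+1)-2\sigma(2\sigma-1)\,b_j(s)=e_{j+1}-e_j .
$$

Since $e_j\to0$ and $e_1=4\sigma^2/(s\bar s)-1$, summation over $j$ proves (24).

### 5.3 The QCD terms

The coefficient of $\xi$ in $k/(uv)$ is $\ell_1(v)/u^2-4\ell(v)/u$.

For $\Delta_2$ we have $u=|z|^2$, and we write $\ell_1=2\ell+\ln v-2$. Each term is split at $|z|=2$, and both parts are continued in $\sigma$. The terms with $\ell$ give $2J(s-1)-4J(s)$. The logarithm gives $\partial_\epsilon\mathcal B(s-1,1+\epsilon)|_{\epsilon=0}=1/\big((s-1)(\bar s-1)\big)$. The pure power gives zero. This is $\Delta_2$ in (26).

For $\Delta_1$ we have $v=|z|^2$. Put $\varrho=\min(|z|,1/|z|)$. The angular averages of $e^{in\varphi}/u$ and $e^{in\varphi}/u^2$ are

$$
\frac{\varrho^m}{|1-v|}\qquad\text{and}\qquad\frac{\varrho^m\,(m|1-v|+1+v)}{|1-v|^3}.
$$

Map the region $v>1$ to $v<1$ by $v\to1/v$. This gives $\Delta_1=G(m/2+\sigma)+G(m/2-\sigma)$ with $G=mI_1+I_2+4I_3$. Writing $S_1=\psi(1+x)-\psi(1)$, the three integrals are

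$$
\begin{aligned}
I_1&=\int_0^1\frac{\ell_1\,v^x\,dv}{(1-v)^2}=x^2\psi'(1+x)-x+\tfrac12,\\
I_2&=\int_0^1\frac{\ell_1\,(1+v)(v^x-1)\,dv}{(1-v)^3}=\tfrac13\big(2x^2-x-S_1-(2x^3+x)\psi'(1+x)\big),\\
I_3&=\int_0^1\frac{\ln v\,(v^x-1)\,dv}{(1-v)^2}=S_1+x\psi'(1+x).
\end{aligned}
$$

The last follows by expansion in powers of $v$.

Both sides of the first vanish as $x\to\infty$ and have the second difference $\psi'(1+x)+\psi'(2+x)-2/(1+x)$, so they coincide.

Both sides of the second vanish at $x=0$, satisfy $I_2(x)-I_2(x+1)=I_1(x)+I_1(x+1)$, and have a derivative which tends to zero as $x\to\infty$. So they coincide as well, and (26) follows.
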